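\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\Gamma_s(\mathcal{Z})}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\FW}{F_V^{Wick}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the classical limit]{A short proof of the classical limit for self-interacting quantum field Hamiltonians with cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Classical limit, coherent states, Wick quantization, particle number cutoff, $P(\varphi)_2$ model.}
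\subjclass[2020]{81R30, 81T10, 81Q20}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Ammari and Zerzeri on the propagation of coherent states for self-interacting Bose fields. The fluctuations are truncated at $1/\eps$ particles, after which the standard number estimate and one Gronwall inequality suffice. The super-exponential decay previously required of the interaction is not needed. The approximation holds as long as the classical solution exists. Independently, we show that this solution is global for data of finite energy, and that it can blow up for other data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Coherent states turn the correspondence principle into a statement about vectors in a Hilbert space. When the semiclassical parameter $\eps$ is small, a state concentrated at a point of phase space should follow the classical orbit of that point, while its shape evolves under the quadratic part of the Hamiltonian. K.~Hepp \cite{He} made this rigorous. His method was developed for many-boson systems in \cite{GV,RS}, and the $P(\varphi)_2$ model was studied further in \cite{Do}.

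Z.~Ammari and M.~Zerzeri \cite[Theorem 2.1]{AZ} proved such an approximation, in norm and with error $O(\sqrt\eps)$, for a class of Bose fields with non-polynomial interactions. The difficulty is that no power of the number operator controls these interactions. Their proof combines hypercontractive domain estimates, an abstract theorem on non-autonomous Schr\"odinger equations \cite{AB}, bounds on all moments of the quadratic dynamics with explicit dependence on the order, and a number estimate weighted by an entire function. To sum over the moments, they assume that the kernels of the interaction decay like $e^{-\alpha\lambda^k}$. The higher order expansion of Ammari, Malartre and Zerzeri \cite{AMZ} and the Egorov theorem of \cite{Ma} keep this assumption.

The purpose of this paper is to give a proof that needs none of these tools. It rests on one observation: on states with at most $1/\eps$ particles, the Taylor series of \emph{any} square integrable interaction converges geometrically, and its remainder obeys the same bound as a cubic polynomial. We therefore truncate the quadratic dynamics at $1/\eps$ particles. The truncated equation has a bounded generator, and its third moment shows that it approximates both the quadratic and the full dynamics to order $\sqrt\eps$. The proof consists of Lemmas \ref{taylor} and \ref{quad} and Duhamel's formula. The decay assumption disappears.

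The ansatz is Hepp's, and number cutoffs are a familiar device. They serve to construct quadratic propagators in the approach of Ginibre and Velo \cite{GV,Fa}, and truncated dynamics are used as intermediate approximations in \cite{RS,NN}. The closest use known to us is Leopold's truncated Bogoliubov dynamics for the Fr\"ohlich model \cite{Le}. What we add is the estimate \eqref{tail}, through which such a cutoff handles all orders of the interaction at once.

One point in the original statement needs correction. It is made for all times, because \cite[Theorem 4.1]{AZ} asserts that every classical solution is global. It is pointed out in \cite{AMZ} that the proof of this assertion is incorrect. The general theorem is restated there on the lifespan of the solution, and global existence is left open. We too work on the whole lifespan, and we show that nothing more can be true in general: the classical solution may blow up even under all the hypotheses of \cite{AZ}. For data of finite energy it is global.

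\medskip
Overview of the paper: Section \ref{sec.main} contains the notation and the statements. The estimate on Wick operators is proved in Section \ref{sec.wick} and the main theorem in Section \ref{sec.coh}. The lifespan is studied in Section \ref{sec.life}, which is not used in the proof of the main theorem.

\section{Preliminaries and main results}\label{sec.main}

Let $\Z$ be a separable Hilbert space, with scalar product antilinear on the left and norm $|\cdot|$. Let $z\mapsto\bar z$ be a conjugation on $\Z$ and $\Z_0$ its real subspace. We write $\F=\bigoplus_{k\geq0}\otimes_s^k\Z$ for the Fock space, $\psi^{(k)}$ for the components of $\psi\in\F$, and $\D_f$ for the vectors with finitely many nonzero components. The operator $\N$ multiplies $\psi^{(k)}$ by $k$, and we set
\[
P_n=1_{[0,n]}(\N),\qquad \|\psi\|_3=\|(\N+1)^{3/2}\psi\|.
\]
The scaling is that of \cite{AZ}. Thus $[a(f),a^*(g)]=\eps\la f,g\ra$ and $W(f)=e^{i(a^*(f)+a(f))/\sqrt2}$, and $\dG(A)$ is $\eps$ times the usual second quantization of $A$. We abbreviate
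\[
T(z)=W\big(-i\tfrac{\sqrt2}{\eps}z\big)=e^{(a^*(z)-a(z))/\eps},\qquad
U_0(t)=e^{-i\frac t\eps\dG(A)}=\Gamma(e^{-itA}).
\]

The wave representation \cite[Chapter I]{Si} is an $\eps$-independent unitary map $\R:\F\to L^2(M,\mu)$, where $\mu$ is a probability measure. For $e\in\Z_0$ it turns $\eps^{-1/2}(a^*(e)+a(e))$ into multiplication by a centered Gaussian variable $X(e)$ of variance $|e|^2$, and it sends $e^{\otimes k}$ to the Wick power ${:}X(e)^k{:}/\sqrt{k!}$. To $V\in\F$ one associates the symbol
\[
F_V(z)=\sum_{k=0}^\infty\Big\la\frac{(z+\bar z)^{\otimes k}}{\sqrt{k!}},V^{(k)}\Big\ra
\]
and the operator $\FW$. In the wave representation the latter is multiplication by $\R\Gamma(\sqrt\eps)V$, on its maximal domain. We assume:
\begin{itemize}
\item[(A1)] $A$ is self-adjoint on $\Z$, commutes with the conjugation, and $A\geq m$ for some $m>0$.
\item[(A2)] $v=\R V$ is real, $v\in L^q(M,\mu)$ for some $q>2$, and $e^{-sv}\in L^1(M,\mu)$ for all $s>0$.
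\end{itemize}
For $0<\eps\leq1$ the function $\R\Gamma(\sqrt\eps)V$ inherits (A2), by Mehler's formula and Jensen's inequality. Segal's theorem \cite{Se,SH} states that under these conditions
\[
H=\dG(A)+\FW
\]
is essentially self-adjoint on $\D(\dG(A))\cap\D(\FW)$. As in \cite{AZ}, this defines the Hamiltonian $H$. We use no other property of it.

Let $\varphi_t$, $t\in I$, be the maximal mild solution in $\Z$ of the field equation
\begin{equation}\label{field}
i\partial_t\varphi_t=A\varphi_t+\partial_{\bar z}F_V(\varphi_t)
\end{equation}
with initial value $\varphi_0$. Let $U_2(t,s)$ be the unitary propagator of $i\eps\partial_tu=(\dG(A)+F_{V_2(\varphi_t)}^{Wick})u$, where $F_{V_2(\varphi_t)}$ is the quadratic term in the Taylor expansion of $F_V$ at $\varphi_t$. Both objects are independent of $\eps$, and both are constructed in Section \ref{sec.coh}. Throughout, $C$ denotes a numerical constant that may change from line to line.

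\begin{thm}\label{main}
Assume {\rm(A1)--(A2)}. For all $\varphi_0\in\Z$, $t\in I$, $\Psi\in\D(\N^{3/2})$ and $\eps\in(0,1]$,
\begin{equation}\label{mainest}
\Big\|e^{-i\frac t\eps H}T(\varphi_0)\Psi-e^{i\frac{\omega(t)}\eps}T(\varphi_t)U_2(t,0)\Psi\Big\|
\leq Ce^{CB(t)}\|\Psi\|_3\,\sqrt\eps,
\end{equation}
where
\[
\omega(t)=\int_0^t\sum_{k=0}^\infty\frac{k-2}2\Big\la\frac{(\varphi_s+\bar\varphi_s)^{\otimes k}}{\sqrt{k!}},V^{(k)}\Big\ra\,ds,
\qquad B(t)=\|V\|\,\Big|\int_0^te^{4|\varphi_s|^2}ds\Big|.
\]
\end{thm}

\begin{remark}
(i) This gives the estimate of \cite[Theorem 2.1]{AZ} at every time at which $\varphi_t$ is defined. That theorem assumes in addition that $\Psi\in\D_f$ and that $\sum_ke^{2\alpha\lambda^k}\|V^{(k)}\|^2<\infty$ for some $\alpha>0$, $\lambda>1$.

(ii) The left side of \eqref{mainest} is at most $2\|\Psi\|$. Hence only small $\eps$ matters, and the bound also holds for $\eps>1$ with any self-adjoint realization of $H$.

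(iii) The formula for the quadratic term displayed before \cite[Corollary 4.6]{AZ} has $n(n-1)$ in place of the Taylor coefficient $\binom n2$. The latter is the one used in the proof given there.
\end{remark}

The next result describes the range of times.

\begin{prop}\label{life}
{\rm(i)} Assume {\rm(A1)--(A2)}. If $\varphi_0\in\D(A^{1/2})$, then $I=\mathbb R$.

{\rm(ii)} There exist $\Z$, $A$ and $V\in\D_f$ satisfying {\rm(A1)--(A2)}, and $\varphi_0\in\Z$, such that $1\notin I$.
\end{prop}

\noindent{\sl Outline of the proof of Theorem \ref{main}}:
In the approximate state we replace $U_2(t,0)\Psi$ by the solution of the quadratic equation truncated at $n$ particles. The new state solves the Schr\"odinger equation up to two errors. The Taylor remainder contributes $\eps^{3/2}e^{16\eps n}$ (Lemma \ref{taylor}), and the truncation contributes $\eps n^{-1/2}$ (Lemma \ref{quad}). For $n\approx1/\eps$ both are of order $\eps^{3/2}$, and Duhamel's formula divides them by $\eps$.

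\section{Wick quantization}\label{sec.wick}

\subsection{Polynomial Wick operators}
For $w\in\otimes_s^k\Z$, write the usual Wick polynomial with symbol $F_w$ as $\eps^{k/2}[w]$ (see \cite{AN}). The $\eps$-independent operator $[w]$ is defined on $\D_f$ by
\[
[w]=\frac1{\sqrt{k!}}\sum_{p+q=k}\binom kp w_{p,q},\qquad
w_{p,q}\big|_{\otimes_s^l\Z}=1_{l\geq p}\,\frac{\sqrt{l!\,(l-p+q)!}}{(l-p)!}\;\mathcal S\big(\tilde w\otimes1^{\otimes(l-p)}\big).
\]
Here $\mathcal S$ is the symmetrization and $\tilde w:\otimes_s^p\Z\to\otimes_s^q\Z$ is the operator with kernel $w$, so that $\|\tilde w\|\leq\|w\|$. The square of the numerical factor in $w_{p,q}$ is at most $(l+1)\cdots(l+k)=k!\binom{l+k}k$, and $w_{p,q}$ maps different sectors to orthogonal ones. This gives the standard number estimate
\begin{equation}\label{number}
\|[w]\psi\|\leq2^k\|w\|\,\Big\|\binom{\N+k}{k}^{1/2}\psi\Big\|,\qquad\psi\in\D_f.
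\end{equation}

\subsection{Non-polynomial Wick operators}
Let $V\in\F$ and $z\in\Z$. The binomial formula gives the Taylor expansion $F_V(z+\cdot)=\sum_kF_{V_k(z)}$, where
\begin{equation}\label{coeff}
V_k(z)=\sum_{l=0}^\infty\binom{k+l}{k}^{1/2}\frac{\la(z+\bar z)^{\otimes l}|\otimes1^{\otimes k}}{\sqrt{l!}}\,V^{(k+l)}\in\otimes_s^k\Z.
\end{equation}
By $\binom{k+l}k\leq2^{k+l}$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{coeffbound}
\|V_k(z)\|\leq2^{k/2}\beta(z),\qquad\beta(z):=e^{4|z|^2}\|V\|.
\end{equation}

\begin{lem}\label{taylor}
Let $V\in\F$, $z\in\Z$, $\eps\leq\frac1{32}$ and $\psi=P_n\psi$. Then
\begin{equation}\label{tail}
\sum_{k\geq3}\eps^{k/2}\|[V_k(z)]\psi\|\leq C\beta(z)\,\eps^{3/2}e^{16\eps n}\|\psi\|_3.
\end{equation}
Moreover $T(z)\psi\in\D(\FW)$ and
\begin{equation}\label{shift}
\FW T(z)\psi=T(z)\sum_{k\geq0}\eps^{k/2}[V_k(z)]\psi.
\end{equation}
For fixed $n$ and $\eps$, the series converges uniformly for bounded $z$ and $\psi$.
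\end{lem}

\begin{proof}
Put $s=16\eps\leq\frac12$. By \eqref{number} and \eqref{coeffbound},
\[
\eps^{k/2}\|[V_k(z)]\psi\|\leq\beta(z)\,2^{-k/2}\Big\la\psi,\binom{\N+k}{k}s^k\psi\Big\ra^{1/2}.
\]
Since $\sum_k\binom{l+k}ks^k=(1-s)^{-l-1}$, Taylor's formula gives, for $l\leq n$,
\[
\sum_{k\geq3}\binom{l+k}ks^k\leq\binom{l+3}3s^3(1-s)^{-l-4}\leq16\,(l+1)^3s^3e^{2sn}.
\]
The uniform convergence follows, and the Cauchy--Schwarz inequality in $k$ yields \eqref{tail}.

If $V=e^{\otimes j}$ with $e\in\Z_0$, then $\FW={:}(a^*(e)+a(e))^j{:}/\sqrt{j!}$. In this case \eqref{shift} is the binomial formula, because $T(z)^*a(e)T(z)=a(e)+\la e,z\ra$. Now approximate a general $V$ in $\F$ by linear combinations of such vectors. The right sides of \eqref{shift} converge in norm, since they are linear in $V$ and bounded by a multiple of $\|V\|$. In the wave representation, a subsequence of the left sides converges almost everywhere to $(\R\Gamma(\sqrt\eps)V)\cdot(\R T(z)\psi)$. This product is therefore square integrable, and \eqref{shift} holds.
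\end{proof}

\section{Propagation of coherent states}\label{sec.coh}

We now assume (A1)--(A2). The estimates are written for $t\geq0$; negative times are treated in the same way.

\subsection{Classical field equation}
Since $v$ is real, $\partial_{\bar z}F_V(z)=V_1(z)$ belongs to $\Z_0$. The power series \eqref{coeff} shows that each $V_k$ is Lipschitz on bounded sets. The contraction principle therefore gives a unique maximal continuous solution of
\[
\varphi_t=e^{-itA}\varphi_0-i\int_0^te^{-i(t-s)A}V_1(\varphi_s)\,ds,\qquad t\in I,
\]
and this solution is unbounded near any finite endpoint of $I$. The function $\tilde\varphi_t=e^{itA}\varphi_t$ is $C^1$, and
\begin{equation}\label{classical}
i\partial_t\tilde\varphi_t=e^{itA}V_1(\varphi_t),\qquad
\dot\omega(t)=\re\la\varphi_t,V_1(\varphi_t)\ra-V_0(\varphi_t).
\end{equation}
The second identity is Euler's relation for the homogeneous terms of $F_V=V_0$. We put $\beta_t=\beta(\varphi_t)$, so that $B(t)=\int_0^t\beta_s\,ds$.

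\subsection{Time-dependent quadratic dynamics}
The operator $Q_t=U_0(t)^*[V_2(\varphi_t)]U_0(t)$ is symmetric on $\D_f$ and changes the particle number by $0$ or $\pm2$. For $\psi\in\D_f$ the map $t\mapsto Q_t\psi$ is continuous, and \eqref{number} and \eqref{coeffbound} give
\begin{equation}\label{Q}
\|Q_t\psi\|\leq8\beta_t\|(\N+1)\psi\|.
\end{equation}
Thus $P_nQ_tP_n$ is bounded, self-adjoint and strongly continuous in $t$. Its Dyson series defines a unitary propagator $\tilde U^n(t,s)$ on $\F$.

\begin{lem}\label{quad}
As $n\to\infty$, $\tilde U^n(t,s)$ converges strongly to a unitary propagator $\tilde U(t,s)$. It is the only one such that
\begin{equation}\label{weak}
i\partial_t\la\chi,\tilde U(t,s)\Psi\ra=\la Q_t\chi,\tilde U(t,s)\Psi\ra,\qquad\chi,\Psi\in\D_f.
\end{equation}
For $\Psi\in\D(\N^{3/2})$ and $n\geq1$, the vector $u_t=\tilde U^n(t,0)P_n\Psi$ lies in the range of $P_n$ and solves $i\dot u_t=Q_tu_t-\delta_t$, where
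\begin{equation}\label{three}
\|u_t\|_3\leq e^{CB(t)}\|\Psi\|_3,\qquad
\|\delta_t\|\leq\frac{8\beta_t}{\sqrt n}\|u_t\|_3,\qquad
\|u_t-\tilde U(t,0)\Psi\|\leq\frac{Ce^{CB(t)}}{\sqrt n}\|\Psi\|_3.
\end{equation}
\end{lem}

\begin{proof}
The propagator $\tilde U^n$ commutes with $P_n$, so $u_t=P_nu_t$ and $\delta_t=(1-P_n)Q_tu_t$. By the symmetry of $Q_t$ and \eqref{Q},
\[
\frac d{dt}\|u_t\|_3^2=2\sum_l\big((l+3)^3-(l+1)^3\big)\im\la u_t^{(l+2)},Q_tu_t^{(l)}\ra
\leq C\beta_t\sum_l(l+1)^3\|u_t^{(l+2)}\|\,\|u_t^{(l)}\|.
\]
The last sum is at most $\|u_t\|_3^2$, and Gronwall's lemma gives the first bound in \eqref{three}. Only $u_t^{(n-1)}$ and $u_t^{(n)}$ contribute to $\delta_t$, so the second bound follows from \eqref{Q}.

If $n'\geq n+2$, then $Q_tu_t=P_{n'}Q_tP_{n'}u_t$. Duhamel's formula for this bounded generator gives
\[
\|u_t-\tilde U^{n'}(t,0)\Psi\|\leq\|(1-P_n)\Psi\|+\int_0^t\|\delta_s\|\,ds\leq\frac{Ce^{CB(t)}}{\sqrt n}\|\Psi\|_3.
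\]
Hence $\tilde U^{n'}(t,0)\Psi$ is a Cauchy sequence, locally uniformly in $t$, and its limit satisfies the third bound. The same argument applies to any initial time. By density the strong limits $\tilde U(t,s)$ exist. They are isometries and obey the composition law, so they are unitary. The integrated form of \eqref{weak} holds for $\tilde U^{n'}$ when $n'$ is large, and it passes to the limit.

For uniqueness take $s=0$, and let $w_t$ be the difference of two bounded solutions of \eqref{weak} with the same initial value. Then $|\partial_t\la u_t,w_t\ra|=|\la\delta_t,w_t\ra|$. Integrating and letting $n\to\infty$, we get $\la\tilde U(t,0)\Psi,w_t\ra=0$ for every $\Psi\in\D_f$. Thus $w_t=0$.
\end{proof}

We set $U_2(t,s)=U_0(t)\tilde U(t,s)U_0(s)^*$. By the uniqueness statement, this is the propagator used in \cite{AZ}.

\subsection{Proof of the main result}
We may assume $\eps\leq\frac1{32}$. Take $n=\lceil1/\eps\rceil$, let $u_t$ be as in Lemma \ref{quad}, and set
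\[
\xi_t=e^{i\frac{\omega(t)}\eps}T(\tilde\varphi_t)u_t,\qquad
\psi_t=U_0(t)\xi_t=e^{i\frac{\omega(t)}\eps}T(\varphi_t)U_0(t)u_t.
\]
The Weyl relation $T(z+h)=e^{i\im\la z,h\ra/\eps}T(z)T(h)$ shows that, for a $C^1$ curve $z_t$ and $u\in\D_f$,
\[
i\eps\,\partial_tT(z_t)u=T(z_t)\big(\re\la z_t,i\dot z_t\ra+a^*(i\dot z_t)+a(i\dot z_t)\big)u.
\]
Hence $\xi_t$ is $C^1$. Writing $V_k$ for $V_k(\varphi_t)$ and using \eqref{classical}, we find
\[
i\eps\,U_0(t)\dot\xi_t=e^{i\frac{\omega(t)}\eps}T(\varphi_t)\Big(\big(V_0+\sqrt\eps\,[V_1]+\eps[V_2]\big)U_0(t)u_t-\eps U_0(t)\delta_t\Big).
\]
The first three terms are those of the series \eqref{shift}. Since $U_0(t)$ commutes with $\N$, Lemma \ref{taylor} shows that $\psi_t\in\D(\FW)$ and that
\[
\rho_t:=\FW\psi_t-i\eps\,U_0(t)\dot\xi_t
=e^{i\frac{\omega(t)}\eps}T(\varphi_t)\Big(\sum_{k\geq3}\eps^{k/2}[V_k]U_0(t)u_t+\eps U_0(t)\delta_t\Big)
\]
is continuous in $t$. As $1\leq\eps n\leq2$, the estimates \eqref{tail} and \eqref{three} give
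\begin{equation}\label{rho}
\|\rho_t\|\leq C\eps^{3/2}\beta_te^{CB(t)}\|\Psi\|_3.
\end{equation}

We conclude with Duhamel's formula in weak form, as in \cite{Ba}. For $\chi\in\D(\dG(A))\cap\D(\FW)$, differentiating $\la\chi,\psi_t\ra=\la U_0(t)^*\chi,\xi_t\ra$ gives
\[
i\eps\,\partial_t\la\chi,\psi_t\ra=\la H\chi,\psi_t\ra-\la\chi,\rho_t\ra.
\]
These $\chi$ form a core for $H$, so the identity extends, through its integrated form, to all $\chi\in\D(H)$. For such $\chi$ the product rule then gives $i\eps\,\partial_t\la e^{-itH/\eps}\chi,\psi_t\ra=-\la e^{-itH/\eps}\chi,\rho_t\ra$. Integrating and using \eqref{rho}, we obtain
\[
\|\psi_t-e^{-i\frac t\eps H}\psi_0\|\leq\frac1\eps\int_0^t\|\rho_s\|\,ds\leq Ce^{CB(t)}\|\Psi\|_3\sqrt\eps.
\]
By the last bound in \eqref{three}, replacing $u_t$ by $\tilde U(t,0)\Psi$ in $\psi_t$, and $u_0$ by $\Psi$ in $\psi_0$, produces errors of the same size. This proves Theorem \ref{main}.\qed

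\section{Lifespan of the classical solution}\label{sec.life}

This section proves Proposition \ref{life}. Write $F_V(z)=f(z+\bar z)$, so that $V_1(z)=\nabla f(z+\bar z)$. The generating function of the Wick powers gives
\begin{equation}\label{heat}
f(x)=\int_Mv\,e^{X(x)-|x|^2/2}\,d\mu,\qquad x\in\Z_0.
\end{equation}
In other words, $f(x)$ is the mean of $v$ under the Gaussian measure translated by $x$.

\subsection{Data of finite energy}
Jensen's inequality for the translated measure gives
\[
\log\int_Me^{-sv}d\mu\geq-sf(x)-\tfrac12|x|^2.
\]
With $s=4/m$ we obtain $F_V(z)\geq-\frac m2|z|^2-c$ for some finite $c$. Replace $A$ in \eqref{field} by the bounded operator $A_j=\min(A,j)$, $j\geq m$. The corresponding solution $\varphi^j_t$ is $C^1$ and conserves $\la z,A_jz\ra+F_V(z)$. Hence
\[
\tfrac m2|\varphi_t^j|^2\leq|A^{1/2}\varphi_0|^2+F_V(\varphi_0)+c,
\]
and $\varphi^j$ is global. Since $e^{-itA_j}\to e^{-itA}$ strongly, locally uniformly in $t$, Gronwall's lemma gives $\varphi_t^j\to\varphi_t$ for $t\in I$. So $\varphi_t$ is bounded on $I$, and $I=\mathbb R$. This proves (i).\qed

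\subsection{A solution that blows up}
As in other constructions of blow-up for defocusing systems, such as \cite{Ta}, we design the trajectory and the equation together. A sequence of oscillators $q_k$ will be excited one after another, each by a reservoir of small norm and very high frequency.

If $2\varphi_0=x_0+iy_0$ with $x_0,y_0\in\Z_0$, then $x_t=\varphi_t+\bar\varphi_t$ is the unique continuous solution on $I$ of
\begin{equation}\label{real}
x_t=\cos(tA)x_0+\sin(tA)y_0-2\int_0^t\sin((t-s)A)\nabla f(x_s)\,ds.
\end{equation}
It is enough to produce an unbounded continuous solution of \eqref{real} on $[0,1)$. This equation involves only the real space $\Z_0$. From now on, complex numbers merely denote pairs of real coordinates.

The following lemma bounds the initial data needed to make one coordinate follow a prescribed path under a prescribed force.

\begin{lem}\label{control}
Let $u,h\in C^\infty([0,1];\mathbb C)$ vanish at $0$, and let $0<\gamma\leq\frac15$. For every sufficiently large $\Lambda$ there are a diagonal operator $A\geq1$ on $\ell^2(\mathbb Z;\mathbb C)$, a unit vector $\mathbf e$, and vectors $x_0,y_0$ with
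\begin{equation}\label{cost}
|x_0|^2+|y_0|^2\leq C\big(\gamma^{-1}\|i\dot u-h\|_\infty^2+\gamma\|\dot h\|_\infty^2\big),
\end{equation}
such that for $0\leq t\leq1$
\[
\Big\la\mathbf e,\ \cos(tA)x_0+\sin(tA)y_0-2\int_0^te^{-i\Lambda s}h(s)\sin((t-s)A)\mathbf e\,ds\Big\ra=e^{-i\Lambda t}u(t).
\]
\end{lem}

\begin{proof}
Choose $L\in[2,\pi]$ with $\Lambda/L\in\mathbb Z+\frac12$. Put $\lambda_j=\Lambda+Lj$ and $A={\rm diag}(|\lambda_j|)\geq1$. Define $\mathbf e$, with positive entries, by $\mathbf e_j^2=\gamma/j^2$ for $j\neq0$ and $\mathbf e_0^2=1-\gamma\pi^2/3\geq\gamma$. The required identity reads $\la\mathbf e,\cos(tA)x_0+\sin(tA)y_0\ra=e^{-i\Lambda t}w(t)$, where
\[
w(t)=u(t)+\int_0^t\kappa(s)h(t-s)\,ds,\qquad
\kappa(s)=2e^{i\Lambda s}\sum_j\mathbf e_j^2\sin(|\lambda_j|s).
\]
We have $|\kappa(s)-i+ie^{2i\Lambda s}|\leq C\gamma$ and $\dot w(t)=\dot u(t)+\int_0^t\kappa(s)\dot h(t-s)\,ds$. An integration by parts shows that the contribution of $e^{2i\Lambda s}$ tends to $0$ uniformly as $\Lambda\to\infty$. So for large $\Lambda$,
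\[
\|\dot w\|_\infty\leq\|i\dot u-h\|_\infty+C\gamma\|\dot h\|_\infty.
\]
Extend $w$ to $[0,2]$ by reflection and to $[2,2\pi/L]$ by zero. Since $w(0)=0$, this defines a periodic Lipschitz function $w=\sum_j\hat w_je^{-iLjt}$, with $\sum_j(1+j^2)|\hat w_j|^2\leq C\|\dot w\|_\infty^2$. The vectors with entries $x_{0,j}=\hat w_j/\mathbf e_j$ and $y_{0,j}=-i\,{\rm sgn}(\lambda_j)x_{0,j}$ have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{life}{\rm(ii)}]
\emph{The interaction.} Put $R_k=k!$ and $K_k=R_k^5$ for $k\geq1$. We use complex coordinates $q_k$ ($k\geq-1$) and $p_{k,j}$ ($k\geq1$, $0\leq j\leq K_k$). Let $\Z_0$ be the direct sum of one copy of $\ell^2(\mathbb Z;\mathbb C)$ for each coordinate, regarded as a real space, and let $\Z$ be its complexification. Each coordinate is the functional $\zeta=\la\mathbf e,\cdot\ra$ on its own copy. The unit vectors $\mathbf e$ and the blocks of $A$ are chosen below. Under $\mu$ the coordinates are independent complex Gaussian variables $G$ with $\mathbb E|G|^2=2$ and $\mathbb EG^2=0$. Define
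\[
v=\sum_{k\geq1}2^{-k}|q_{k-2}\,q_{k-1}|^2\,|q_k-S_k|^2,\qquad
S_k=K_k^{-1/2}\sum_{j=1}^{K_k}p_{k,j}\,\overline{p_{k,j-1}}.
\]
We have $\mathbb E|S_k|^2=4$, and on Gaussian polynomials of a fixed degree all $L^q$ norms with $q<\infty$ are equivalent \cite[Theorem 5.10]{Ja}. So the series converges in each such $L^q$ to a nonnegative polynomial of degree $8$. Thus $V=\R^*v$ lies in $\D_f$ and satisfies (A2).

By \eqref{heat}, $f=\sum_kg_kE_k$, where
\[
g_k=2^{-k}(|q_{k-2}|^2+2)(|q_{k-1}|^2+2),\qquad
E_k=|q_k-S_k|^2+6+\frac2{K_k}\sum_{j=1}^{K_k}\big(|p_{k,j-1}|^2+|p_{k,j}|^2\big).
\]
The component of $\nabla f$ in the copy belonging to $\zeta$ is $(2\partial_{\bar\zeta}f)\mathbf e$. We call $2\partial_{\bar\zeta}f$ the force on $\zeta$. For $k\geq1$ the force on $q_k$ is
\[
d_kq_k-2g_kS_k,\qquad\text{where}\quad d_k=2g_k+2\,\frac{g_{k+1}E_{k+1}+g_{k+2}E_{k+2}}{|q_k|^2+2}>0.
\]

\emph{The trajectory.} Fix a real $\eta\in C_c^\infty(0,1)$ with $\int\eta^2=1$. Let $t_k=1-2^{1-k}$, $J_k=[t_k,t_{k+1}]$ and $\eta_k(t)=2^{k/2}\eta(2^k(t-t_k))$. We prescribe $q_{-1}=q_0=0$ and, for $k\geq1$,
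\[
q_k=r_ke^{-i\theta_k},\qquad r_k(t)=R_k\int_0^t\eta_k^2,\qquad
p_{k,j}=b_k\eta_k\,(-ie^{-i\theta_k})^{j+1}.
\]
Then $S_k=-i\sigma_ke^{-i\theta_k}$ with $\sigma_k=K_k^{1/2}b_k^2\eta_k^2$. Along this trajectory $g_k$, $E_k$ and $d_k$ are smooth functions on $[0,1]$ that do not depend on the phases. On $J_k$ the earlier $r_l$ are constant, while the later $r_l$ and $\eta_l$ vanish. Hence $g_k$ and $d_k$ take constant values $g_k^0$ and $d_k^0$ on $J_k$. We choose
\[
b_k^2=\frac{R_k}{2g_k^0K_k^{1/2}},\qquad\theta_k(t)=\Lambda_kt+\int_0^td_k,
\]
with $\Lambda_k$ still free. The choice of $b_k$ gives $2g_k\sigma_k=\dot r_k$ on $[0,1]$.

\emph{The data for $q_k$.} The force on $q_k$ equals $(d_kr_k+i\dot r_k)e^{-i\theta_k}$. So the path and the force have the form required in Lemma \ref{control}, with $\Lambda=\Lambda_k$, $u=r_k\exp(-i\int_0^td_k)$ and $h=i\dot u$. Neither $u$ nor $h$ depends on $\Lambda_k$. We take $\gamma$ so small that the right side of \eqref{cost} is at most $2^{-k}$. The forces on $q_{-1}$ and $q_0$ vanish, and in those two copies we take $A=1$, any $\mathbf e$, and zero data.

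\emph{The data for $p_{k,j}$.} We drop the index $k$ and set $p_{-1}=p_{K+1}=0$. Then
\[
\partial_{\bar p_j}|q-S|^2=-K^{-1/2}\big(\overline{(q-S)}\,p_{j+1}+(q-S)\,p_{j-1}\big),\qquad q-S=(r+i\sigma)e^{-i\theta}.
\]
For $0<j<K$ the two terms containing $r$ cancel. The force on $p_j$ is thus $\nu_jp_j$, where
\[
\nu_j=4g^0\Big(\frac\sigma{\sqrt K}+\frac2K\Big)\quad(0<j<K),\qquad
\nu_0=\overline{\nu_K}=2g^0\Big(\frac{\sigma+ir}{\sqrt K}+\frac2K\Big).
\]
Since $\theta_k$ is affine on $J_k$, Lemma \ref{control} applies with $\Lambda=(j+1)(\Lambda_k+d_k^0)$ and $\gamma=\frac15$. Here $u$ is $b_k\eta_k$ times a constant phase and $h=\nu_ju$. Again neither depends on $\Lambda_k$.

Write $\lesssim$ for an inequality up to a factor $C^k$. Then $R^4\lesssim g^0\lesssim R^4$, and so, with norms taken in $C^1([0,1])$,
\[
b^2\lesssim R^{-11/2},\qquad\|\eta_k\|\lesssim1,\qquad\|r\|\lesssim R,\qquad\|\sigma\|\lesssim R^{-3}.
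\]
It follows that $\|\nu_j\|\lesssim1$ for $0<j<K$ and $\|\nu_0\|=\|\nu_K\|\lesssim R^{5/2}$. The sum over $j$ of the right sides of \eqref{cost} is therefore
\[
\lesssim(K+2R^5)\,b^2\lesssim R^{-1/2}=(k!)^{-1/2}.
\]

\emph{Conclusion.} For each $k$, fix $\Lambda_k$ large enough for these finitely many applications of Lemma \ref{control}. This determines the vectors $\mathbf e$, the diagonal operator $A\geq1$ and the data. The data belong to $\Z_0$ because $\sum_k(2^{-k}+C^k(k!)^{-1/2})<\infty$.

Define $x_t$ by the right side of \eqref{real}, with the prescribed forces in place of $\nabla f(x_s)$. On a compact subinterval of $[0,1)$ only finitely many of these forces are nonzero, so $x_t$ is continuous on $[0,1)$. By Lemma \ref{control}, its coordinates are the prescribed ones. The prescribed forces are therefore the components of $\nabla f(x_t)$, and $x_t$ solves \eqref{real}. Finally $|x_{t_{k+1}}|\geq r_k(t_{k+1})=k!$, so $x_t$ is unbounded on $[0,1)$.
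\end{proof}

\begin{thebibliography}{AMZ}

\bibitem[AB]{AB} Z.~Ammari and S.~Breteaux, \emph{Propagation of chaos for many-boson systems in one dimension with a point pair-interaction}, Asymptot. Anal. 76 (2012), 123--170.

\bibitem[AMZ]{AMZ} Z.~Ammari, J.~Malartre and M.~Zerzeri, \emph{Higher-order approximation of coherent state dynamics in self-interacting quantum field theories}, arXiv:2603.06026.

\bibitem[AN]{AN} Z.~Ammari and F.~Nier, \emph{Mean field limit for bosons and infinite dimensional phase-space analysis}, Ann. Henri Poincar\'e 9 (2008), 1503--1574.

\bibitem[AZ]{AZ} Z.~Ammari and M.~Zerzeri, \emph{On the classical limit of self-interacting quantum field Hamiltonians with cutoffs}, Hokkaido Math. J. 43 (2014), 385--425. Statements are quoted from arXiv:1210.5441.

\bibitem[Ba]{Ba} J.~M.~Ball, \emph{Strongly continuous semigroups, weak solutions, and the variation of constants formula}, Proc. Amer. Math. Soc. 63 (1977), 370--373.

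\bibitem[Do]{Do} M.~Donald, \emph{The classical field limit of $P(\varphi)_2$ quantum field theory}, Comm. Math. Phys. 79 (1981), 153--165.

\bibitem[Fa]{Fa} M.~Falconi, \emph{Classical limit of the Nelson model with cut off}, arXiv:1205.4367.

\bibitem[GV]{GV} J.~Ginibre and G.~Velo, \emph{The classical field limit of scattering theory for non-relativistic many-boson systems I, II}, Comm. Math. Phys. 66 (1979), 37--76, and 68 (1979), 45--68.

\bibitem[He]{He} K.~Hepp, \emph{The classical limit for quantum mechanical correlation functions}, Comm. Math. Phys. 35 (1974), 265--277.

\bibitem[Ja]{Ja} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem[Le]{Le} N.~Leopold, \emph{Norm approximation for the Fr\"ohlich dynamics in the mean-field regime}, arXiv:2207.01598.

\bibitem[Ma]{Ma} J.~Malartre, \emph{An Egorov-type theorem for analytic Wick observables in quantum field theory}, arXiv:2610.39806.

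\bibitem[NN]{NN} P.~T.~Nam and M.~Napi\'orkowski, \emph{Norm approximation for many-body quantum dynamics: focusing case in low dimensions}, arXiv:1710.09684.

\bibitem[RS]{RS} I.~Rodnianski and B.~Schlein, \emph{Quantum fluctuations and rate of convergence towards mean field dynamics}, Comm. Math. Phys. 291 (2009), 31--61.

\bibitem[Se]{Se} I.~Segal, \emph{Construction of non-linear local quantum processes I}, Ann. of Math. 92 (1970), 462--481.

\bibitem[Si]{Si} B.~Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}, Princeton University Press, 1974.

\bibitem[SH]{SH} B.~Simon and R.~H{\o}egh-Krohn, \emph{Hypercontractive semigroups and two dimensional self-coupled Bose fields}, J. Funct. Anal. 9 (1972), 121--180.

\bibitem[Ta]{Ta} T.~Tao, \emph{Finite-time blowup for a supercritical defocusing nonlinear wave system}, Anal. PDE 9 (2016), 1999--2030.

\end{thebibliography}

\end{document}
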